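# Quantiles and superquantiles in one pass: the exact cost of memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately one pass over randomly ordered data can reproduce an empirical quantile. With $m$ words of memory, the optimal expected rank error for the $k$-th largest value is $\Theta((k/m^2)^{1/3})$. The same accuracy is attainable for the superquantile (CVaR), on every data set. If the length of the stream is unknown, constant memory gives error $k^{1/3+\varepsilon}$, far below the sampling noise $\sqrt k$. This yields recursive estimators of VaR and CVaR that need no step sizes and no density, and whose non-asymptotic bounds have the leading constant of the batch estimators. It also yields an optimal $k$-secretary algorithm with constant memory.

## 1. Introduction

Can a recursive estimator of a quantile or superquantile do as well as one that stores the whole sample? We answer this without assumptions on the distribution.

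Numbers $x_1\ge\dots\ge x_n$ arrive in uniformly random order. An i.i.d. sample is a special case, by conditioning on its unordered values. *Item* $i$ is the one with value $x_i$. Algorithms can compare items but do not see their indices, and ties are broken by independent random tags. A *word* holds a data value, a counter, or a weighted sum of data values.

The empirical quantile at rank $k$ is $x_k$, and the empirical superquantile is $S_k=(x_1+\dots+x_k)/k$. A pair $(\hat x,\hat S)$ is **$u$-accurate** if
$$x_{k+u}\le\hat x\le x_{k-u},\qquad S_{k+u}\le\hat S\le S_{k-u},$$
where $x_j=S_j=-\infty$ for $j>n$.

### Previous results

*Stochastic approximation.* Central limit theorems for recursive superquantile estimators are proved in [1, 2]. Costa and Gadat [4] prove a non-asymptotic $O(1/n)$ bound on the quadratic risk, whose leading constant does not match the limiting variance. Crépey, Frikha and Louzi [5] also obtain the order $1/n$. Chen, Keilbar and Wu [3] give tail bounds and a Bahadur representation for averaged quantile recursions. These non-asymptotic results need a Lipschitz density that is positive at the quantile. Their constants depend on the density and the step sizes.

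*Random-order streams.*

| Source | Rank | Words | Rank error |
|---|---|---|---|
| Munro–Paterson [10] | median | $O(\sqrt n)$ | $0$, with constant probability |
| Guha–McGregor [6] | any $k$ | $O(1)$ | $O(\sqrt k\log^2n)$ |
| McGregor–Valiant [9] | median | $O(1)$ | $n^{1/3+o(1)}$ |
| Qiao–Zhang [11] | any $k$ | $O(\log k)$ | $O(\sqrt k)$ in expectation |
| Qiao–Zhang [11] | any $k$ | $O(\sqrt k)$ | $0$, with constant probability |

Guha and McGregor also show that rank error $u$ for the median requires $\sqrt{n/u^3}$ bits, up to logarithmic factors. To my knowledge, no matching algorithm was known between the two extreme memory sizes, and no comparable guarantee was known for superquantiles.

### New results

**Theorem 1 (upper bound).** For each $q\ge1$ there is $C_q$ with the following property. Let $k\le n$ and $1\le m\le\sqrt k$ be given integers, and put $r=(k/m^2)^{1/3}$.

(a) A one-pass comparison-based algorithm with $C_qm$ words, whose counters are integers in $[0,n]$, returns an item $R$ with $\|R-k\|_q\le C_qr$.

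(b) For each integer $1\le u\le k/2$, a one-pass algorithm with $C_qm$ words returns a $u$-accurate pair with probability at least $1-C_q(r/u)^q$.

**Theorem 2 (lower bound).** There is $c>0$ with the following property. Let $k\le n/2$, and let $u\ge0$ be an integer with $(2u+1)^3\le ck$. Suppose that an arbitrary randomized one-pass algorithm has $b$ bits of memory. Suppose that on every data set in $\{0,\dots,n^2\}$ it returns a number in $[x_{k+u},x_{k-u}]$ with probability at least $3/4$. Then
$$b\ge c\sqrt{k/(2u+1)^3}\,\log n .$$

So for words of $\Theta(\log n)$ bits, $k\le n/2$ and $C\le m\le\sqrt k/C$, **the optimal expected rank error is $\Theta((k/m^2)^{1/3})$.**

**Theorem 3 (unknown length).** For $0<\varepsilon<1/6$ and $q\ge1$ there is $C$ with the following property. For each $\beta\in(0,1)$, an algorithm with $C$ words that does not know $n$ outputs a pair after every arrival. For each $n$ with $k=\lceil\beta n\rceil\ge C$, this pair is $\lceil k^{1/3+\varepsilon}\rceil$-accurate with probability at least $1-k^{-q}$.

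Now let $X,X_1,X_2,\dots$ be i.i.d. with distribution function $F$ and quantiles $\theta_a=F^{-1}(a)$. Fix $\alpha\in[1/2,1)$ and put
$$\beta=1-\alpha,\quad \theta=\theta_\alpha,\quad \vartheta=\theta+\frac{\mathbb E(X-\theta)_+}{\beta},\quad \tau^2=\frac{\operatorname{Var}\,(X-\theta)_+}{\beta^2}.$$
Here $\vartheta$ is the superquantile. The number $\tau^2/n$ is the exact risk of the sample-mean estimator that is told the true $\theta$. Let $(\hat\theta_n,\hat\vartheta_n)$ be the output of Theorem 3, clipped to the range of the data.

**Corollary 4.** Fix $\varepsilon$ and $q$, and use Theorem 3 with exponent $2q+1$. There are $C_1,C$, depending only on $\varepsilon$ and $q$, such that the following hold for $k=\lceil\beta n\rceil\ge C$.

(a) If $F$ is continuous, then
$$\sup_z\Big|\mathbb P\Big(\sqrt{n/(\alpha\beta)}\,\big(F(\hat\theta_n)-\alpha\big)\le z\Big)-\Phi(z)\Big|\le Ck^{-1/6+\varepsilon}.$$

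(b) Put $d=C_1\sqrt{k\log k}$ and $\omega=\theta_{\alpha+d/n}-\theta_{\alpha-d/n}$. If $\mathbb EX^2<\infty$, then
$$\|\hat\vartheta_n-\vartheta\|_2\le\frac{\tau}{\sqrt n}\big(1+Ck^{-1/6+\varepsilon}\big)+C\omega\sqrt{\frac{\log k}{k}}+\frac{\sqrt n}{k^{q}}\|X-\vartheta\|_2 .$$

(c) If $\mathbb EX_+<\infty$, then $\hat\vartheta_n-S_k=O(n^{-2/3+\varepsilon})$ almost surely.

Under the assumptions of [4], $\omega=O(\sqrt{\log n/n})$. Part (b) then bounds the quadratic risk by $\tau^2/n+O(n^{-7/6+\varepsilon})$.

**Corollary 5.** The $k$-secretary problem has an algorithm with $O(1)$ words and competitive ratio $1-O(1/\sqrt k)$.

This ratio is optimal [8], and the best previous memory bound was $O(\log k)$ [11]. Proposition 1 of [11] turns any comparison-based quantile algorithm with expected rank error $O(\sqrt k)$ into a $k$-secretary algorithm with this ratio, using $O(1)$ extra words. So Corollary 5 follows from Theorem 1(a) with $m=1$.

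### The idea

When a fraction $p$ of the stream remains, the target is uncertain by about $\sqrt{pk}$ ranks. With $m$ stored items we can cover this range at spacing $h=\sqrt{pk}/m$. New arrivals can refine the spacing as long as $ph\ge1$, and equality gives $h^3=k/m^2$.

The difficulty is that a newly stored item cannot be compared with forgotten ones. We move the weight of forgotten items onto nearby fresh ones. Old errors then enter only through convex combinations, so they are never amplified.

Keeping a moving stretch of stored items comes from [10], and narrowing a window with fresh data comes from [6, 9]. The lower bound refines the indexing reduction of [6].

## 2. The scheme

Fix integers $m\ge2$ and $K$. A *schedule* consists of:

- sampling lengths $\ell_j=2^j\ell_0$;
- successive disjoint time intervals $B_0,\dots,B_J$, called batches, where $B_0$ is the first $\ell_0$ arrivals, $|B_j|\ge\ell_j$, and $B_j$ ends at time $n_j\le n$;
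- aims $\kappa_j\in(0,n_j]$ with $|\kappa_j-kn_j/n|\le1$.

There may be gaps between batches. We also write $B_j$ for the set of items in the batch, and put
$$t_j=n_j/n,\qquad p_j=|B_j|/n,\qquad h_j=n/\ell_j .$$

Item $i$ has a weight $w(i)$, which is $0$ before it arrives and is set to $1$ on arrival. At any time, let
$$\hat N(y)=\sum_{i\le y}w(i),\qquad N(y)=\#\{\text{arrived items}\le y\},\qquad D=\hat N-N .$$

The algorithm keeps a sorted list of *markers*. These are stored items, or the weightless sentinels $0$ and $n+1$. If $a$ and $b$ are the first and last markers, the *window* is $[a,b)$. A *cell* is the set of items strictly between two consecutive markers.

**Round 0.** The markers are the $m+1$ smallest elements of $B_0\cup\{0,n+1\}$.

**Round $j\ge1$.**

1. *Sample.* Among the first $\ell_j$ arrivals of $B_j$, store as new markers the first $Km$ that fall in the window.
2. *Transfer.* At time $n_j$, consider each cell of the old list that meets $B_j$. Remove all weight from its items that arrived before $B_j$. Share this weight equally among its items in $B_j$.
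3. *Prune.* Merge the new markers into the list. Keep the last $m$ markers with $\hat N<\kappa_j$ and the first $m$ with $\hat N\ge\kappa_j$.

Whenever fewer elements are available than requested, take all of them. Let $W_j$ be the window after round $j$. Since $\hat N$ is nondecreasing, pruning keeps a contiguous part of the list. The windows are nested, and the list always contains a non-sentinel.

**Memory.** For each stored item $y$, keep only $w(y)$, $\hat N(y)$ and $\sum_{i\le y}w(i)x_i$. During a batch, freeze these numbers, and separately count and sum the batch items up to each old or new marker. This can be done exactly for a new marker, because every earlier batch item that fell in the window is itself a marker. These numbers suffice to carry out steps 2 and 3. The scheme therefore uses $O(Km)$ words.

## 3. Analysis of the scheme

Let $q\ge4$ be arbitrary. Each estimate below holds once $K$ and $m$ exceed a constant depending on $q$, and $C$ depends only on $q$ and $K$. Each theorem uses finitely many exponents, so $K$ and the lower limit $m_0$ for $m$ are constants.

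The items arriving at a fixed set of $pn$ times form a uniformly random set $B$. For fixed $I$, the count $|B\cap I|$ is dominated in convex order by $\mathrm{Bin}(|I|,p)$ [7, Theorem 4]. It therefore obeys the binomial Chernoff and moment bounds. In particular,
$$\big\||B\cap I|-p|I|\big\|_q\le C\big(1+\sqrt{p(1-p)|I|}\big),\qquad \mathbb P(|B\cap I|\ge s)\le(ep|I|/s)^s. \tag{1}$$

**Lemma 1.** Fix $y$. Let $\delta_B(H)$ be the maximum of $\big||B\cap I|-p|I|\big|$ over intervals of items $I\subset[y-H,y+H]$. Suppose $h\ge1/p$ and $\|H\|_{2q}\le Ch$, where $H$ may depend on $B$. Then $\|\delta_B(H)\|_q\le C\sqrt{ph}$.

*Proof.* First take $H=h$. Cut the range into at most $2^L\le Cph$ blocks of length at most $\lceil1/p\rceil$. Every interval consists of at most two dyadic groups of blocks of each size, plus parts of two blocks.

By (1), the largest deviation among groups of $2^l$ blocks has $L^q$ norm at most $C2^{(L-l)/q}2^{l/2}$. Parts of blocks satisfy the bound for $l=0$. Summing over $l$ gives $C2^{L/2}$.

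For random $H$, Hölder's and Markov's inequalities give
$$\|\delta_B(H)\|_q\le\|\delta_B(h)\|_q+\sum_{l\ge0}\|\delta_B(2^{l+1}h)\|_{2q}\,\mathbb P(H>2^lh)^{1/2q}\le C\sqrt{ph}.\qquad\square$$

For $y\in W_j$, walk along the list to the $s$-th marker $\le y$ and to the $s$-th marker $>y$, stopping early if the list ends. Let $H_j(y,s)$ be the larger of the two distances from $y$. Put $H_j(y,s)=0$ if $y\notin W_j$. Round $j$ *overflows* if the limit $Km$ causes step 1 to reject an item.

**Lemma 2 (spacing).** For fixed $y$ and $s\ge1$, we have $\|H_j(y,s)\|_q\le Csh_j$. The probability that some round overflows is at most $C(J+1)e^{-m}$.

*Proof.* Let $\nu_j\le\ell_j$ be the number of arrivals of $B_j$ before the first rejection, with $\nu_j=\ell_j$ if there is none. Put $\Lambda_j=\ell_j/\nu_j$ and $\Lambda_0=1$. We first bound $\Lambda_j$.

Markers are chosen by comparisons only. We may therefore generate the order from i.i.d. uniform points in $[0,1]$, with sentinels at $0$ and $1$. Let $L_j$ be the length of the window in this scale, and let $Y_j=\ell_{j+1}L_j/(Km)$. Given the past, the number of candidates in step 1 is binomial with mean $KmY_{j-1}$, and they are i.i.d. uniform in the window.

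Always $Y_j\le2Y_{j-1}$. Suppose $Y_{j-1}\ge1/4$. For large $K$, outside an event of probability $17e^{-cKm}$ with $c$ absolute, there are at least $Km/8$ new markers and each sixteenth of the window receives more than $2m$ of them. The pruned window then contains no full sixteenth. Hence $L_j\le L_{j-1}/8$ and $Y_j\le Y_{j-1}/4$. It follows that
$$\mathbb EY_j^q\le(4^{-q}+17\cdot2^qe^{-cKm})\,\mathbb EY_{j-1}^q+1 .$$

The length $L_0$ is the $m$-th smallest of $\ell_0$ uniform points, or $1$ if $\ell_0<m$. So $\mathbb P(Y_0>z)\le e^{-czKm}$ for $z\ge1/2$. Therefore $\sup_j\mathbb EY_j^q\le C$.

If $Y_0\le1/2$, then $Y_j\le1/2$ until one of the exceptional events occurs. Given $Y_{j-1}\le1/2$, round $j$ overflows with probability at most $e^{-cKm}$. This proves the second claim.

If $\Lambda_j>z\ge1$, then at least $Km$ of the first $\lfloor\ell_j/z\rfloor$ arrivals of $B_j$ fall in the window. The conditional probability of this is at most $\min\{1,(eY_{j-1}/z)^{Km}\}$. Thus $\mathbb P(\Lambda_j>z)\le Cz^{-q}$.

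Return to ranks. Suppose $z\ge2$ and $H_j(y,s)>d:=\lceil z^2sh_j\rceil$. Then one of $(y-d,y]$ and $(y,y+d]$ lies inside the window and has fewer than $s$ markers. If also $\Lambda_j\le z$, this interval contains fewer than $s$ of the first $\lceil\ell_j/z\rceil$ arrivals of $B_j$, although the expected number is at least $zs$. So
$$\mathbb P(H_j(y,s)>d)\le Cz^{-q}+2e^{-z/8}.$$
Since $q$ is arbitrary, the first claim follows. $\square$

**Lemma 3 (weights).** Put $\gamma_j=t_j\sqrt{h_j/p_j}$. For fixed $y$, after $j$ transfers,
$$\|D(y)\|_q\le C(\gamma_1+\dots+\gamma_j).$$

*Proof.* Arrivals do not change $D$. Transfer $j$ can change $D(y)$ only if $y\in W_{j-1}$. In that case let $a\le y<b$ be consecutive markers of the old list, and let $I=(a,b)$. Let $P$ be the set of items that arrived before $B_j$. Nothing moves in $I$ unless both $P$ and $B_j$ meet it.

The weight to be moved is $|P\cap I|+D(b-1)-D(a)$. For $y'\in[a,b)$, put $I'=(a,y']$ and $\phi=|B_j\cap I'|/|B_j\cap I|$. The new discrepancy is
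$$D^{\rm new}(y')=(1-\phi)D(a)+\phi D(b-1)+\big(\phi|P\cap I|-|P\cap I'|\big). \tag{2}$$

Define $\xi(\cdot)=|P\cap\cdot|-(|P|/|B_j|)\,|B_j\cap\cdot|$. By the definition of $\phi$, the last bracket in (2) equals $\phi\xi(I)-\xi(I')$. Its absolute value is therefore at most
$$e_j:=2\delta_P(H)+2(t_j/p_j)\,\delta_{B_j}(H),\qquad H=H_{j-1}(y,1).$$

Thus transfer $j$ increases $\max_{[a,b)}|D|$ by at most $e_j$. The successive intervals $[a,b)$ containing $y$ are nested, so $|D(y)|\le e_1+\dots+e_j$.

Finally, $1/h_{j-1}\le|P|/n\le t_j$ and $1/h_j\le p_j\le t_j$. Lemmas 1 and 2 give $\|e_j\|_q\le C\gamma_j$. $\square$

If sums of values are not needed, all weights can be integers: in step 2, round the partial sums of the shares down. This adds at most $1\le\gamma_j$ to $e_j$, and nothing when no weight moves. We use this version in Theorem 1(a).

**Lemma 4 (keeping the target).** Suppose $E_j\ge1$ and $\|D(y)\|_{4q}\le CE_j$ for every $y$ after transfer $j$. Put
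$$\sigma_j=\frac{E_j+\sqrt{kt_j(1-t_j)}}{t_j},\qquad\lambda_j=\frac{mh_j}{\sigma_j}.$$
Then $\mathbb P(k\in W_{j-1}\setminus W_j)\le C\lambda_j^{-q}$. Also $\mathbb P(k\notin W_0)\le(k\ell_0/n)^m$, and this probability is $0$ if $\ell_0<m$.

*Proof.* The event $k\notin W_0$ requires $m$ items of $B_0$ in $[1,k]$. This gives the last statement.

For the first, assume $\lambda_j\ge4$ and put $d=\lceil\sigma_j\sqrt{\lambda_j}\rceil$. If pruning removes $k$ from the window, there are two possibilities. Either $m$ kept markers exceed $k$ and have $\hat N<\kappa_j$, or $m$ kept markers are at most $k$ and have $\hat N\ge\kappa_j$. None of these markers is a sentinel. Hence one of the following occurs.

(i) One of $(k-d,k]$ and $(k,k+d]$ contains $m$ non-sentinel markers. Every such marker is among the first $\ell_i$ arrivals of some $B_i$ with $i\le j$. Those arrivals have total density at most $2/h_j$. By (1), the probability is at most $2\min\{1,(4e/\sqrt{\lambda_j})^m\}\le C\lambda_j^{-q}$.

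(ii) For some $y\in\{k-d,k+d\}\cap[1,n]$, we have $|\hat N(y)-t_jy|\ge t_jd-1\ge t_jd/2$. By (1) and $t_jd\ge\sqrt{\lambda_j}$,
$$\|\hat N(y)-t_jy\|_{4q}\le C\big(t_j\sigma_j+\sqrt{t_jd}\big)\le C\lambda_j^{-1/4}\,t_jd .$$
Markov's inequality finishes the proof. $\square$

**Output rule.** At time $n$, return the stored non-sentinel item $R$ that minimizes $|\hat N(R)-k|$. Let $Z$ be the distance from $k$ to the nearest such stored item. If $\|D(y)\|_q\le CE$ for all $y$, then for every integer $u\ge1$,
$$\mathbb P(|R-k|\ge3u)\le\mathbb P(Z>u)+C(E/u)^q. \tag{3}$$
Indeed, $N(y)=y$ at time $n$. Suppose $Z\le u$, and $|D|<u$ at those of $k\pm u$, $k\pm3u$ that lie in $[1,n]$. Monotonicity of $\hat N$ gives first $|\hat N(R)-k|<2u$, and then $|R-k|<3u$.

## 4. Proof of Theorem 1(a)

If $k$ is bounded, store the $k$ largest values. Otherwise we may assume $m\ge m_0$, since increasing $m$ decreases $r$. Note that $r\ge1$ and $k=m^2r^3$.

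**Schedule.** Take $\ell_0=\lceil nk^{-3/2}\rceil$, so that $k/2\le h_0\le k^{3/2}$. Put $v_j=h_j/r$, and let $J$ be the last index with $v_J\ge4$. Then $J=O(\log k)$ and $\ell_J\le n/4$.

Call round $j\ge1$ *early* if $v_j>r^4$. Put $\pi_j=0$ for $j=0$ and for early rounds, and $\pi_j=r/(r+v_j^{3/2})$ otherwise. Use batches without gaps, with
$$n_j=\ell_0+\dots+\ell_j+\lfloor(n-2\ell_J)\pi_j\rfloor,\qquad\kappa_j=kt_j .$$

For a round that is not early,
$$\pi_j/2\le t_j\le5\pi_j,\qquad1-t_j\le2(1-\pi_j),\qquad p_j\ge\pi_j(1-\pi_j)/4. \tag{4}$$
These follow, respectively, from $1/h_j\le2\pi_j$, from $2/h_J\le1-\pi_j$, and from $\pi_j-\pi_{j-1}\ge\pi_j(1-\pi_j)/2$. The last inequality holds because the odds $\pi_j/(1-\pi_j)$ grow by a factor of at least $2^{3/2}$.

**Weight errors.** In an early round, $|B_j|=\ell_j$ and $1/h_j\le t_j\le2/h_j$, so $\gamma_j\le2$. Early rounds exist only if $r^5<k^{3/2}$, that is, only if $m>k^{1/20}$.

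If nothing overflows, every arrived item in the window is a marker during the early rounds, and no weight moves. By Hölder's inequality and Lemma 2, their total contribution in the proof of Lemma 3 is at most $CJ\big((J+1)e^{-m}\big)^{1/2q}=O(1)$.

In the other rounds, (4) gives
$$\gamma_j\le C\sqrt{h_j\pi_j/(1-\pi_j)}=Crv_j^{-1/4}.$$
These bounds form a geometric sequence. We may therefore take $E_j=\max(1,rv_j^{-1/4})$. At time $n$,
$$\|D(y)\|_q\le Cr\quad\text{for all }y. \tag{5}$$

**Losing the target.** In a round that is not early, (4) gives
$$\frac1{\lambda_j}\le C\,\frac{rv_j^{-1/4}+v_j^{5/4}+mrv_j^{3/4}}{mrv_j}\le Cv_j^{-1/28}.$$
Here we used $v_j\le k^{3/2}/r\le(mr)^{7/2}$. In an early round,
$$\frac1{\lambda_j}\le\frac1m+\frac r{\sqrt{v_j}}\le k^{-1/20}+v_j^{-1/4}\le2v_j^{-1/30}.$$

Put $s_j=2^{J-j}$, so that $4s_j\le v_j<8s_j$. Lemma 4, with a large enough exponent, gives
$$\mathbb P(k\in W_{j-1}\setminus W_j)\le Cs_j^{-6q},\qquad\mathbb P(k\notin W_0)\le Ck^{-q}. \tag{6}$$

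**A reserve.** The target may be lost in the last rounds, so we keep some old markers. After each round $j\ge0$ with $s_j\le m$, save every $s_j$-th marker and both ends of the list. Keep their counters up to date until time $n$. Later transfers do not change $\hat N$ at these items, because none of them lies inside a later cell. The reserve takes $\sum_{s_j\le m}O(m/s_j+1)=O(m)$ words.

Suppose $j$ is the last index with $k\in W_j$. Then $Z\le2H_j(k,2s_j)$, as follows.

- If $s_j\le m$, saved markers lie on both sides of $k$ within distance $H_j(k,s_j)$. If both are sentinels, every item is within twice that distance.
- If $s_j>m$, the whole list lies within $H_j(k,2s_j)$ of $k$. So does the final list.

If $k\notin W_0$, then $Z\le k$. By Lemma 2, (6) and Hölder's inequality,
$$\|Z\|_q\le C+C\sum_js_jh_j\,s_j^{-3}\le Cr .$$
Now (3) and (5) give $\mathbb P(|R-k|\ge3u)\le C(r/u)^q$. Since $q$ is arbitrary, part (a) follows. $\square$

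## 5. Superquantiles

A few of the largest values may dominate $S_k$, so we sum the top of the data exactly.

Call the first $n_*$ arrivals the *pilot*, and put $\mu=kn_*/n$. Store the $M=\lceil q\rceil$ largest values of the pilot, and let $\rho$ be the item with the $M$-th largest. We can then maintain $\sum_i(x_i-x_\rho)_+$ exactly over the whole stream.

Run the scheme on the stream after the pilot, using $\min(x_i,x_\rho)$ in its sums. Pilot items have weight $0$. If the scheme returns item $R$, output $x_R$ and
$$\hat S=x_R+\frac1k\Big[\sum_i(x_i-x_\rho)_++\sum_{i\le R}w(i)\big(\min(x_i,x_\rho)-x_R\big)\Big].$$

**Lemma 5.** Let $u\le k/2$. Suppose the scheme is run with a target $k'$ such that $|k'-(k-u/2)|\le C\mu$. Suppose that, in the ranks of the shorter stream, its discrepancy $D$ and its output $R'$ satisfy
$$\sup_y\|D(y)\|_q\le CE,\qquad\mathbb P(|R'-k'|>u/8)\le C\mu^{-q},$$
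where $\mu^3(E+\mu)\le Cu$. Then $(x_R,\hat S)$ is $u$-accurate with probability at least $1-C\mu^{-q}$.

*Proof.* We may assume that $\mu$ is large. Put $y_0=k/\mu^2$. Given the pilot, the other items arrive in uniformly random order. Deleting the pilot changes ranks up to $k$ by at most $N_*$, the number of pilot items in $[1,k]$. By (1), $\|N_*\|_q\le C\mu$. So, in the original ranks,
$$\|\hat N(y)-y\|_q\le C(E+\mu)\le\frac C\mu\cdot\frac{uy}k\qquad(y_0\le y\le k). \tag{7}$$

Put $g_y=x_y-x_{y+1}\ge0$. Each of the following fails with probability at most $C\mu^{-q}$.

1. $y_0\le\rho\le k/2$. This follows from (1) and the Chernoff bound.
2. $k-u\le R\le k-u/4$. This holds when $|R'-k'|\le u/8$ and $N_*\le u/16$.
3. $|\hat N(y)-y|\le u/4$ for all $y\in[k-u,k]$. Apply (7) on a grid of $O(1)$ points with mesh at most $u/8$, and use monotonicity.
4. $\sum_{y_0\le y<k-u}|\hat N(y)-y|\,g_y\le\frac u{2k}\sum_{y<k-u}yg_y$. This follows from (7) and the Minkowski and Markov inequalities.

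Assume all four. Summation by parts gives
$$S_j=x_n+\sum_{y<n}\min(y/j,1)\,g_y,\qquad\hat S=x_n+\sum_{y<n}c_yg_y .$$
Here $c_y=y/k$ for $y<\rho$, $c_y=\hat N(y)/k$ for $\rho\le y<R$, and $c_y=1$ for $y\ge R$.

For $y\ge k-u$, statements 2 and 3 give $\min(y/(k+u),1)\le c_y\le1$. So $c_y$ lies between the coefficients of $S_{k+u}$ and $S_{k-u}$.

For $y<k-u$, the number $y/k$ lies between those two coefficients, with margin at least $uy/(2k^2)$ on each side. By statements 1 and 4, these margins cover the total effect of replacing $y/k$ by $c_y$. Hence $S_{k+u}\le\hat S\le S_{k-u}$. Statement 2 gives the bound on $x_R$. $\square$

**Proof of Theorem 1(b).** We may assume that $z=u/r$ is large. Take $n_*=\lceil z^{1/4}n/k\rceil$, so that $z^{1/4}\le\mu\le z^{1/4}+1$. Take $k'=k-\lfloor u/2\rfloor$, which is at most $n-n_*$.

Run the algorithm of Section 4 with target $k'$ and memory parameter $\min(m,\lfloor\sqrt{k'}\rfloor)$. By (5) and part (a), Lemma 5 applies with $E=r$. The failure probability is at most $Cz^{-q/4}$, and $q$ is arbitrary. $\square$

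## 6. Proof of Theorem 3

We run schedules for all lengths $n$ at once. They share their beginnings, so only a bounded number of states is needed at any time.

**Instances.** Call $\Delta=\lceil1/\beta\rceil$ arrivals one *unit* of time. Let $A=\lceil6/\varepsilon\rceil$; constants may now depend on $A$.

For each large $T$ of the form $2^{2^i}$ and each integer $a\in[A,2A)$, put $G=T^a$. Instance $(T,a)$ answers for the lengths with
$$G^3\le n/\Delta<G^3T^3 .$$
These ranges cover all large $n/\Delta$.

The pilot of the instance is the first $T$ units of the stream. One running list of the $M$ largest values serves all pilots. The instance starts when its pilot ends and is deleted after its last answer. It is thus alive only between times $T$ and $T^{6A}$, so $O(A\log A)$ instances are alive at once.

**Levels.** Within an instance, count time from the end of the pilot. Use $m=m_0$ and the aims $\kappa_j=\beta(1-\eta)n_j$, where $\eta=T^{14}G^{-2}$. There are levels $0,\dots,a$.

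- Level $0$ starts the scheme with $\ell_0=\lceil\Delta/T\rceil$. It runs consecutive rounds of $G^2$ units until the sampling length first reaches at least $GT^{-10}$ units. Its state is then complete.
- Level $l\ge1$ cuts the subsequent time into blocks of $b_l=G^3T^{-l}$ units. At the start of each block, it copies the latest complete state of level $l-1$, if there is one. It fills the block with $\log_2T$ further rounds of equal length, after which the copy is complete.

A complete state keeps counting arrivals until the next complete state of its level replaces it. Each level holds at most two states, so the total memory is bounded. Answers come from the latest complete state of level $a$.

**Analysis.** Fix $n$ in the range of the instance. Put $n'=n-T\Delta$, $\bar n=n'/\Delta$ and $k'=\lceil\beta(1-\eta)n'\rceil$. The answering state is the result of one deterministic schedule for length $n'$ and target $k'$, with $J\le C\log T$ rounds. Its level-$l$ block began at most $2(b_l+\dots+b_a)\le4b_l$ units before the end.

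Suppose a round ends at time $s$, has length $b$ and has sampling length $\ell$, all in units. Then
$$\gamma_j=\frac s{\sqrt{b\ell}},\qquad\frac1{\lambda_j}\le C\,\frac\ell s\Big(E_j+\sqrt{\min(s,\bar n-s)}\Big).$$
For large $T$ the parameters lie in the following ranges.

| Level | $\ell$ | $b$ | $s$ |
|---|---|---|---|
| $0$ | $[T^{-1},\,2GT^{-10}]$ | $G^2$ | $[G^2,\,CG^2\log T]$ |
| $l\ge1$ | $[GT^{l-11},\,2GT^{l-10}]$ | $b_l/\log_2T$ | $[G^3/2,\,G^3T^3]$, with $\bar n-s\le4b_l$ |

In every round, $\ell\le b$ and $\gamma_j\le CGT^{17/2}\log T$. By Lemma 3 we may take $E_j=E=GT^9$.

At level $0$,
$$1/\lambda_j\le CGT^{-10}(T^9/G+1/G)\le C/T .$$
At level $l\ge1$, since $T^l\le G$,
$$1/\lambda_j\le C\big(T^{l-1}/G+T^{l/2-10}/\sqrt G\big)\le C/T .$$
By Lemma 4, $k'\in W_J$ except with probability $CT^{-Q}$, for any prescribed $Q$. Also $h_J\le GT^{13}$.

Put $u=\lceil2\eta k\rceil$, so that $GT^{14}\le u\le CGT^{17}$. Lemma 2 and (3) give $\mathbb P(|R'-k'|>u/8)\le CT^{-Q}$. Moreover,
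$$T\le\mu\le3T,\qquad|k'-(k-u/2)|\le CT,\qquad\mu^3(E+\mu)\le Cu .$$
By Lemma 5, the output is $u$-accurate except with probability $CT^{-Q}$.

Finally, $T^{3A}\le k\le3T^{6A}$. For large $k$ this gives $u\le Ck^{1/3+17/(3A)}\le k^{1/3+\varepsilon}$. Taking $Q>6Aq$ completes the proof. $\square$

## 7. Proof of Theorem 2

Put $s=2u+1$. Fix a small absolute constant $\eta>0$, and let
$$p=\eta/s,\qquad M=\big\lfloor\eta^2\sqrt{k/s^3}\big\rfloor .$$
If $c$ is small enough, then $M\ge1$, $Ms\le k/2$, and $n$ is large.

**The data.** Draw $z_1,\dots,z_M$ uniformly from $\{1,\dots,n\}$ and $I$ uniformly from $\{1,\dots,M\}$, all independently. The data set consists of:

- $s$ copies of $v_i=(M-i)n+z_i$, for each $i$;
- $k-u-1-(I-1)s$ copies of $n^2$;
- enough zeros to make $n$ items.

There are at least $k/2$ copies of each of $n^2$ and $0$. The ranks $k-u,\dots,k+u$ all have value $v_I$, so a correct answer reveals $z_I$. By averaging, we may assume that the algorithm is deterministic.

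**The order.** Declare each item *late* independently with probability $p$. Present the other items in random order, followed by the late items in random order. The resulting order is uniform.

Let $\Gamma$ record the number of non-late items of each of the $M+2$ types. Let $\mathcal A$ be the set of $i$ for which some copy of $v_i$ is late; it is a function of $\Gamma$. Let $\Sigma$ be the memory state before the late items.

The pair $(\Gamma,I)$ is independent of $z$. The state $\Sigma$ can be generated from $(\Gamma,z)$. The answer can be generated from $(\Sigma,\Gamma,I,z_{\mathcal A})$.

**$\Gamma$ is nearly independent of $I$.** Only two of its independent binomial coordinates depend on $I$. The law $\mathrm{Bin}(H+1,1-p)$ is a mixture of $\mathrm{Bin}(H,1-p)$ and its shift by one. By unimodality, the total variation distance between these two binomial laws is at most the largest point probability of $\mathrm{Bin}(H,1-p)$. This is at most $C/\sqrt{pH}$.

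So the laws of $\Gamma$ given $I=i$ and given $I=1$ are within distance
$$CMs/\sqrt{pk}\le C\eta^{3/2}.$$

Now draw $\Gamma$ from its law given $I=1$, independently of $I$. Define the answer arbitrarily if $\Gamma$ and $I$ are inconsistent. In this experiment, the answer is correct and $I\notin\mathcal A$ with probability at least $3/4-C\eta^{3/2}-ps\ge1/2$. Fix a value of $\Gamma$ for which this remains true.

**Information.** Let $\pi_i$ be the success probability given $I=i$, so that $\sum_{i\notin\mathcal A}\pi_i\ge M/2$. Write $\mathsf I$ for mutual information. Independence of the $z_i$ and Fano's inequality give
$$b\ge\sum_{i\notin\mathcal A}\mathsf I(z_i;\Sigma\mid z_{\mathcal A})\ge\sum_{i\notin\mathcal A}(\pi_i\log_2n-1)\ge M\big(\tfrac12\log_2n-1\big).\qquad\square$$

## 8. Proof of Corollary 4

Put $u=\lceil k^{1/3+\varepsilon}\rceil$. Given the unordered sample, the output is $u$-accurate except with probability $k^{-2q-1}$.

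**(a)** Let $|z|\le\log k$, $v=\alpha+z\sqrt{\alpha\beta/n}$ and $j=k\pm u$. Then
$$\mathbb P(F(x_j)\le v)=\mathbb P(\mathrm{Bin}(n,1-v)<j).$$
This binomial has mean $\beta n-z\sqrt{\alpha\beta n}$ and variance $\alpha\beta n\,(1+O(k^{-1/2}\log k))$. By the Berry–Esseen theorem, the probability is $\Phi(z)+O(u/\sqrt k)$. Accuracy transfers this estimate to $\hat\theta_n$. Larger $|z|$ follow by monotonicity.

**(b)** Write $X_i=F^{-1}(U_i)$ with $U_i$ uniform. Put
$$L=\theta+\frac1{\beta n}\sum_i(X_i-\theta)_+,\qquad\text{so that}\qquad\|L-\vartheta\|_2=\frac{\tau}{\sqrt n}.$$

Let $\mathcal G$ be the event that the three counts $\#\{i:U_i>v\}$, for $v=\alpha$ and $v=\alpha\pm d/n$, are within $d/2$ of their means. For large $C_1$, Bernstein's inequality gives $\mathbb P(\mathcal G^c\mid U_i)\le k^{-2q-1}$ for each $i$.

On $\mathcal G$, both $x_{k\pm u}$ lie in $[\theta_{\alpha-d/n},\theta_{\alpha+d/n}]$. For $j=k\pm u$, the sums $\sum_{i\le j}(x_i-\theta)$ and $\sum_i(X_i-\theta)_+$ then differ by at most $d$ terms, each of size at most $\omega$. If the output is also accurate, this gives
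$$|\hat\vartheta_n-L|\le C\frac uk(L-\theta)+C\frac dk\,\omega .$$

The variable $(X-\theta)_+$ is nonzero with probability at most $\beta$. By Cauchy–Schwarz, $\vartheta-\theta\le\tau\sqrt{\beta/\alpha}$. Hence $\|L-\theta\|_2\le C\sqrt k\,\tau/\sqrt n$. This yields the first two terms in (b).

On the exceptional events, clipping gives $(\hat\vartheta_n-\vartheta)^2\le\sum_i(X_i-\vartheta)^2$. By the two conditional probability bounds, these events contribute at most $2nk^{-2q-1}\,\mathbb E(X-\vartheta)^2$ to the quadratic risk. This yields the third term.

**(c)** By Borel–Cantelli, the output is almost surely $u$-accurate for all large $n$. Since $x_i\ge x_{k+u}$ for $i\le k+u$,
$$S_{k-u}-S_{k+u}\le\frac{2u}{k-u}\,(S_{k+u}-x_{k+u}).$$
The last factor is almost surely bounded, by the strong law of large numbers. $\square$

## 9. Limitations

The constants are not optimized. The superquantile algorithms keep sums in real registers, as stochastic approximation does. Theorem 2 concerns the quantile, and hence the pair, but not the superquantile alone. I do not know whether the $\varepsilon$ in Theorem 3 can be removed with constant memory.
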